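\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\To{\longrightarrow}
\newcommand\pgap{\vspace{5pt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

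\title{Decorated trivalent graphs and filtered complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segal glues copies of the category of matrix factorizations of $xyz$ along a decorated trivalent graph, and proves that the result depends only on the genus, the degrees of the external edges, and one further invariant. We give a short new proof of this theorem, for every genus and every decoration.

Once an affine line is glued to one external edge, the category becomes a category of filtered complexes. The flops and Fourier--Mukai transforms of the original proof are then replaced by regrouping the steps of a filtration and rotating an exact triangle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The pair-of-pants is mirror to the superpotential $xyz$ on $\A^3$ \cite{AAEKO}, and the cylinder is mirror to the punctured affine line. So one can try to build the mirror of any punctured surface by placing matrix factorizations of $xyz$ at the vertices of a trivalent graph $\Gamma$ and gluing along the edges. For $\Z_2$-graded categories this is the approach of Lee \cite{Lee} and of Pascaleff and Sibilla \cite{PS, PS2}; see also \cite{Pa}.

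Segal \cite{Se} found the extra data that a $\Z$-graded construction needs. It is called a \emph{decoration} of $\Gamma$, and it plays the part of a line field on the surface. His main theorem says that the resulting dg-category $\cC_\Gamma$ remembers very little about $\Gamma$. It is determined by the genus, the degrees of the external edges, and one more invariant, which is a greatest common divisor in genus one and is one of four classes in higher genus.

The proof in \cite{Se} passes from one graph to another by IH moves. Each move is realised by a flop of five-dimensional Landau--Ginzburg models, using variation of GIT and Kn\"orrer periodicity. Much of the work goes into following the decoration, and then its Arf invariant, through the flop. Loops need a second equivalence, a twisted form of the Fourier--Mukai transform on the nodal cubic \cite{BK}. In this paper we prove the same theorem with none of these tools, by computing the category of a single graph directly.

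\subsection{Our results}

An external edge gives a functor from $\cC_\Gamma$ to the derived category of a punctured line. We use it to glue on an unpunctured line, and call the result the \emph{cap} $\cC_\Gamma^+$. The fibre at the new origin is a functor $\phi$ from $\cC_\Gamma^+$ to complexes of vector spaces, and $\cC_\Gamma$ can be recovered from the pair $(\cC^+_\Gamma,\phi)$.

\begin{itemize}\setlength{\itemsep}{5pt}
\item In Section \ref{sec.words} we compute the cap. For one vertex it consists of a complex of sheaves on each of two affine lines, together with an extension of their fibres at the origin (Proposition \ref{prop.pants}). This comes down to the \v Cech cohomology of $\cO$ and $\cO(-1)$ on $\P^1$. Every further vertex splits one affine line into two in the same way. So $\cC_\Gamma^+$ consists of complexes of sheaves on a disjoint union of affine and projective lines, together with one filtered complex whose graded pieces are their fibres (Proposition \ref{prop.word}). All that is left of $\Gamma$ is an ordered list, which we call a \emph{word}.

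\item In Section \ref{sec.moves} we give two ways to change a word without changing the category. One is the symmetry $x\leftrightarrow y$ of $xyz$, and the other is the rotation of a triangle.

\item In Section \ref{sec.invariance} we use these moves to put any word into a normal form. This proves the invariance theorems of \cite[Sec.~5.4 and 5.5]{Se}, which are Theorems \ref{thm.low} and \ref{thm.high} below.
\end{itemize}

From \cite{Se} we take only definitions. Apart from generalities on dg-categories, the one substantial result we quote is Orlov's description of matrix factorizations as a singularity category. We use no Fukaya categories or mapping class groups, so the proof stays on the B-side.

\subsection{An example: the once-punctured torus}

Let $\Gamma$ be a single vertex with a loop. Its decoration is described by two integers $a$ and $b$. When both are zero, an object of $\cC_\Gamma^+$ turns out to be a complex $E$ on $\P^1$ together with a map $\delta$ from $E|_0$ to $E|_\infty$. The objects with $\delta$ invertible are the ones that descend to the nodal cubic.

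Any $E$ is an extension of $X\otimes\cO$ by $Y\otimes \cO(1)$, where $X$ and $Y$ are complexes of vector spaces. So the whole object amounts to a complex with a four-step filtration. For general $a$ and $b$ its graded pieces are
$$X,\quad Y,\quad X[b-1],\quad Y[b-a-1].$$
If we merge the middle two pieces then we get an exact triangle, which we can use to split either of the outer pieces. The result has the same form with different shifts. These two operations run Euclid's algorithm on $(b,b-a)$, so the category depends only on $\gcd(a,b)$.

\subsection{Earlier work}

The closest argument that we know is that of Pascaleff and Sibilla \cite{PS}, in the $\Z_2$-graded case. They also attach pairs-of-pants one at a time, and at each step they deform a skeleton of the surface to suit the gluing. With a cap in place nothing has to be deformed.

On the A-side a cap should be thought of as a stop. Removing a stop is a localization \cite{HKK}, and it is suggested in \cite[Sec.~1.1]{PS} that adding one is mirror to compactifying a line in the critical locus. Lekili and Polishchuk match stops with categorical resolutions, both for nodal curves \cite{LPnodes} and for pairs-of-pants \cite{LPpants}, and Proposition \ref{prop.pants} is a relative of their resolutions. The two properties of filtered complexes that we use are the ones on which Dyckerhoff and Kapranov base the topological Fukaya category \cite{DK}. Lemma \ref{lem.recognise} is a form of the gluing of dg-categories in \cite[Sec.~4]{KL}, and on $\P^1$ it is Beilinson's theorem \cite{Be}. The gcd in the example above is known for gentle algebras \cite{Am, LPinvs, JSW}.

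The invariants themselves come from the classification of spin structures, framings and line fields \cite{Jo, Ka, LPinvs}, and were translated to graphs in \cite{Se}. Our final reduction to normal form is a variant of the arithmetic in those papers.

\section{Background}

Categories are $\C$-linear pretriangulated dg-categories, taken up to quasi-equivalence, and limits are homotopy limits. Every limit we meet is an iterated fibre product. An object of a fibre product is a pair of objects with an isomorphism between their images, and morphisms are computed by a Mayer--Vietoris sequence. A fibre product depends only on the isomorphism classes of the two functors.

We write $\Hom$ for the graded cohomology of the morphism complex. `Generated' means generated by shifts and cones, without taking summands. We write $\cV$ for the category of finite-dimensional complexes of vector spaces.

\subsection{The affine line}

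Let $t$ be a variable of degree $\alpha_t\in\Z$. Let $\cA_t$ and $\cC_t$ be the pretriangulated hulls of the graded algebras $\C[t]$ and $\C[t^{\pm1}]$. Over either algebra a graded submodule of a free module is free, so every dg-module is quasi-isomorphic to its cohomology. Hence the objects of these categories are just the finitely generated graded modules. We have functors
$$j:\cA_t\To\cC_t \qquad\text{and}\qquad \phi:\cA_t\To\cV$$
given by inverting $t$ and by taking the derived fibre at $t=0$. The first is essentially surjective.

The algebra $\C[t]$ is free as an associative dg-algebra. So to give a functor out of $\cA_t$, up to isomorphism, is to give an object $P$ and a class in $\End(P)$ of degree $\alpha_t$. Because of this we never have to check that an algebra is formal.

\subsection{Decorated graphs and their categories}

We recall the definitions from \cite[Sec.~3]{Se}. Our graphs are connected and trivalent, and may have loops and multiple edges. An internal edge consists of two half-edges and an external edge of one. The set of external edges is $\partial\Gamma$, and the genus $g$ is the first Betti number.

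\begin{defn}
A \emph{decoration} assigns a degree $\alpha_x\in\Z$ to each half-edge $x$, and a residue $\beta_{xy}\in\Z/\alpha_x$ to each ordered pair of distinct half-edges at a common vertex. The two halves of an internal edge must have opposite degrees. If $x,y,z$ are the half-edges at a vertex, in any order, then we require
$$\alpha_x+\alpha_y+\alpha_z=2 \qquad\text{and}\qquad \beta_{xz}=\beta_{xy}+\alpha_z-1 .$$
\end{defn}

The degrees of the external edges add up to twice the number of vertices. So $\partial \Gamma$ is not empty, and
\begin{equation}\label{eq.euler}
\sum_{x\in\partial\Gamma}(\alpha_x-2)=4g-4 .
\end{equation}
Set $\gamma_{xy}=\beta_{xy}-\beta_{yx}\in\Z/(\alpha_x,\alpha_y)$. For an embedded cycle $c$, let $I_c\subset\Z$ be the ideal generated by the degrees of its half-edges, and set
$$b_c=\sum \gamma_{xy}\;\in\Z/I_c .$$
The sum is over the vertices of $c$, where $c$ enters by $x$ and leaves by $y$. Reversing $c$ changes the sign of $b_c$, which will not matter.
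\pgap

To a vertex $v=x\cup y\cup z$ one attaches the category $\cC_v=D^b_\alpha(\A^3,xyz)$. To form it, take the $(\C^*)^3$-equivariant matrix factorizations of $xyz$, with morphisms of all weights. Collapse the grading so that the variables have degrees $\alpha_x,\alpha_y,\alpha_z$, which turns twists by characters into shifts. Then take the pretriangulated hull. The same recipe applied to the punctured $x$-line gives the category $\cC_x$ above.

There is a functor $\rho_x:\cC_v\to\cC_x$, which inverts $x$ and then takes morphisms from the object $(\cO/y)[-\beta_{xz}]\cong(\cO/z)[-\beta_{xy}]$. All we need to know is that
\begin{equation}\label{eq.rho}
\rho_x(\cO/x)=0,\qquad \rho_x(\cO/y)=\cO[\beta_{xz}],\qquad \rho_x(\cO/z)=\cO[\beta_{xy}],
\end{equation}
and that on the last two objects $\rho_x$ sends the endomorphism $x$ to a non-zero scalar multiple of $x$. Since we allow any such multiple, sign conventions for odd variables play no role.

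Along an internal edge $x\cup x'$ one identifies $\cC_x$ with $\cC_{x'}$ by setting $x'=x^{-1}$. The category $\cC_\Gamma$ is the limit of the resulting diagram.

The following facts about $\cC_v$ are standard; compare \cite{AAEKO}.

\begin{lem}\label{lem.MF}
The objects $\cO/x$ and $\cO/y$ generate $\cC_v$, and
\begin{align*}
\End(\cO/y)&=\C[x,z]/xz, & \Hom(\cO/y,\cO/x)&=\C[z]\,u,\\
\End(\cO/x)&=\C[y,z]/yz, & \Hom(\cO/x,\cO/y)&=\C[z]\,u'.
\end{align*}
Here $u$ and $u'$ have degrees $1-\alpha_y$ and $1-\alpha_x$, the cone of each is a shift of $\cO/z$, and $u'u=\pm z$.
\end{lem}

\begin{proof}
The object $\cO/y$ is the factorization $(y,xz)$. So morphisms from it to a module $N$ are computed by the two-periodic complex on $N$ with differentials $y$ and $xz$. This gives the first line, and the second is symmetric. As maps of factorizations $u$ and $u'$ are odd, with components $1$ and $-z$, so $u'u=\pm z$.

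Let $R=\C[x,y,z]/xyz$. By Orlov's theorem \cite{Or} (see \cite{PV} for the equivariant version), the homotopy category of matrix factorizations is the bounded derived category of finitely generated $R$-modules modulo perfect complexes. In these terms $u$ is the class of the extension
$$0\To(\cO/x)[-\alpha_y]\stackrel{y}{\To}\cO/xy\To\cO/y\To0 .$$
The middle term is a shift of $\cO/z$, because $R$ is an extension of $\cO/xy$ by a twist of $\cO/z$. This gives the degree and the cone of $u$, and likewise of $u'$.

Finally, any $R$-module $M$ has the filtration $M\supset xM\supset xyM\supset0$. Each quotient is a module on a co-ordinate plane, where it has a finite free resolution. So $\cO/x$, $\cO/y$ and $\cO/z$ generate, and we have just seen that the third is redundant.
\end{proof}

\subsection{Filtered complexes}

Let $\cF_N$ be the category of complexes with an $N$-step filtration. An object is a finite-dimensional graded space $F=F_1\oplus\dots\oplus F_N$ with a differential whose components $F_i\to F_k$ vanish for $k<i$. Morphisms are linear maps of the same triangular shape. Each $F_i$ is then a complex, and we say that $F$ \emph{has pieces} $(F_1,\dots,F_N)$. We need two properties.

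\begin{description}\setlength{\itemsep}{5pt}
\item[Refinement] A complex with pieces $(\dots,Z,\dots)$, together with a filtration of $Z$ with pieces $(X,Y)$, is the same thing as a complex with pieces $(\dots,X,Y,\dots)$. That is, $\cF_N\times_\cV\cF_2\cong\cF_{N+1}$.

\item[Rotation] The following are equivalent data:
$$Z\text{ with pieces }(X,Y);\qquad Y\text{ with pieces }(Z,X[-1]);\qquad X\text{ with pieces }(Y[1],Z).$$
\end{description}

For the strict fibre product, refinement just regroups a block matrix. The strict fibre product is also the homotopy one, because the functor $\cF_N\to\cV^N$ is a fibration: it is onto on morphisms, and homotopy equivalences of the pieces lift. Rotation is the usual autoequivalence of $\cF_2$, viewed as the category of exact triangles $Y\to Z\to X\to Y[1]$.

\begin{defn}
A \emph{pointed category} is a category $\cX$ with a functor $\phi:\cX\to\cV$. Given pointed categories $\cX_1,\dots,\cX_N$, we set
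$$\cX_1*\dots*\cX_N=(\cX_1\times\dots\times\cX_N)\times_{\cV^N}\cF_N .$$
An object is a list of objects $X_i\in\cX_i$ together with a complex $F$ having pieces $(\phi X_1,\dots,\phi X_N)$. We point this category by the functor that returns $F$.
\end{defn}

By refinement, the operation $*$ is associative. The next lemma lets us recognise a product.

\begin{lem}\label{lem.recognise}
Let $\cX$ be generated by full subcategories $\cX_1$ and $\cX_2$ with $\Hom(\cX_2,\cX_1)=0$, so that each object lies in a functorial triangle $X_2\to X\to X_1$ with $X_i\in\cX_i$. Let $\phi_1,\dots,\phi_r:\cX\to\cV$ be functors such that
$$\Hom(X_1,X_2)\To\bigoplus_k\Hom(\phi_kX_1,\phi_kX_2)$$
is an isomorphism for all $X_i\in\cX_i$. Then $\cX$ is equivalent to the category of pairs $(X_1,X_2)$ equipped, for each $k$, with a complex having pieces $(\phi_kX_1,\phi_kX_2)$. The $k$th complex is $\phi_kX$. In particular, if $r=1$ then $\cX\cong\cX_1*\cX_2$ as pointed categories.
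\end{lem}

It is enough to check the hypotheses on generators of $\cX_1$ and $\cX_2$.

\begin{proof}
Consider the category of triples $(X_1,X_2,\delta)$, where $\delta:X_1\to X_2[1]$ is a closed map and morphisms are triangular matrices. Taking the cocone of $\delta$ gives a functor to $\cX$. It is fully faithful, because the omitted matrix entry lies in an acyclic complex. Its image is closed under shifts and cones, so it is an equivalence.

Now replace $\delta$ by $(\phi_1\delta,\dots,\phi_r\delta)$. On morphisms this is the identity on the diagonal entries and a quasi-isomorphism on the remaining entry. It is essentially surjective, because any tuple $(\delta_1,\dots,\delta_r)$ is cohomologous to one of this form.
\end{proof}

\section{Categories from words}\label{sec.words}

\subsection{Caps}

\begin{defn}
The \emph{cap} of a functor $\rho:\cX\to\cC_t$ is the category $\cX^+=\cA_t\times_{\cC_t}\cX$, pointed by $(V,X)\mapsto\phi V$.
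\end{defn}

The kernel of the projection $\cX^+\to\cX$ consists of the objects $(V,0)$ with $V$ killed by a power of $t$. It is generated by
$$S=(\C[t]/t,\;0).$$

\begin{lem}\label{lem.cap}
The projection identifies $\cX$ with the Verdier quotient $\cX^+/\langle S\rangle$. Consequently:
\begin{enumerate}
\item The pointed category $\cX^+$ determines $\cX$.
\item A set of objects generates $\cX^+$ if their images generate $\cX$ and the subcategory that they generate contains $S$.
\end{enumerate}
\end{lem}

\begin{proof}
The projection is essentially surjective because $j$ is. Take $E=(V,X)$, where $V$ has zero differential, and form the sequence
$$E=E_0\To E_1\To E_2\To\cdots,\qquad E_n=(V[n\alpha_t],\,X),$$
with the gluing isomorphisms chosen so that each map is $(t,1)$. The cones of these maps lie in $\langle S\rangle$. For any $E'=(V',X')$ we have $\varinjlim\Hom(V',V[n\alpha_t])=\Hom(jV',jV)$, so Mayer--Vietoris gives
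$$\varinjlim\Hom(E',E_n)=\Hom(X',X).$$
This vanishes for $E'\in\langle S\rangle$. Hence the maps $E\to E_n$ are cofinal among the maps out of $E$ with cone in $\langle S\rangle$, and the left-hand side is the morphism space in the Verdier quotient. This proves the first claim, and (2) follows from it.

The functor corepresented by $S$ is a shift of $\phi$. So $\phi$ determines $S$ up to a shift, which proves (1).
\end{proof}

\subsection{The capped pair-of-pants}

Let $v=x\cup y\cup z$ be a decorated vertex, put $t=z^{-1}$, and fix $m\in\Z$. Let $\cC_v^+$ be the cap of $\rho_z[-m]:\cC_v\to\cC_t$. Lift $\beta_{xz}$, $\beta_{yz}$ and $\beta_{zx}$ to integers in any way, and set
\begin{equation}\label{eq.shifts}
m_x=m+\beta_{xz}-\beta_{zx},\qquad m_y=m+\beta_{yz}-\beta_{zx}+1-\alpha_y .
\end{equation}

\begin{prop}\label{prop.pants}
There is an equivalence of pointed categories
$$\cC_v^+\;\cong\;\cA_x*\cA_y$$
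under which $\rho_x$ and $\rho_y$ send $(V_x,V_y,F)$ to $jV_x[m_x]$ and $jV_y[m_y]$.
\end{prop}

\begin{proof}
Put $L=(\cO/y)[m-\beta_{zx}]$ and $L'=(\cO/x)[m-\beta_{zx}+1-\alpha_y]$, so that we have maps of degree zero
$$L\stackrel{u}{\To}L'\stackrel{u'}{\To}L[\alpha_z].$$
Their cones are shifts of $\cO/z$, so $\rho_z$ inverts them. By \eqref{eq.rho} we can choose an isomorphism $\rho_zL[-m]\cong\C[t^{\pm1}]$. Transporting it along $u$ and $u'$ gives three objects of $\cC_v^+$ and two maps:
$$P=(\C[t],L)\;\xrightarrow{(1,u)}\;P'=(\C[t],L')\;\xrightarrow{(1,u')}\;P''=(\C[t],L[\alpha_z]).$$
In the chosen trivializations of $L$ and $L'$, the map $u$ restricts to $1$, while $z$ and $u'$ restrict to non-zero multiples of $t^{-1}$. The maps $x$ and $y$ restrict to zero, since $xz=yz=0$.
\pgap

\emph{Morphisms.} By Lemma \ref{lem.MF}, the Mayer--Vietoris maps for $\End(P)$, $\Hom(P,P')$ and $\Hom(P',P)$ go to $\C[t^{\pm1}]$ from
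$$\C[t]\oplus\C[x,z]/xz,\qquad \C[t]\oplus\C[z]u,\qquad \C[t]\oplus\C[z]u'$$
respectively. All three are onto, and taking kernels gives
$$\End(P)=\C[x],\qquad\Hom(P,P')=\C\cdot(1,u),\qquad\Hom(P',P)=0.$$
In the same way $\End(P')=\C[y]$.
\pgap

\emph{Generation.} The cones of $(1,u)$ and $(1,u')$ are both shifts of $(0,\cO/z)$, so $P''$ lies in $\langle P,P'\rangle$. For a suitable scalar $\lambda\neq0$ the pair $(\lambda t,1)$ is a map $P\to P''[-\alpha_z]$, and its cone is a shift of $S$. So $P$ and $P'$ generate, by Lemmas \ref{lem.MF} and \ref{lem.cap}(2).
\pgap

\emph{The functors.} The functor $\phi$ sends $(1,u)$ to the identity of $\C$. So Lemma \ref{lem.recognise} gives $\cC_v^+\cong\langle P\rangle*\langle P'\rangle$. Since $\C[x]$ is free, any non-zero scalar multiple of $x\in\End(P)$ defines an equivalence $\cA_x\cong\langle P\rangle$. This respects the pointings, because $\phi P=\C$ and $\phi(x)=0$.

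By \eqref{eq.rho} we have $\rho_xP'=0$, so $\rho_x$ factors through the projection to $\langle P\rangle$. We also have $\rho_xP=\cO[m_x]$, and $\rho_x(x)$ is a non-zero multiple of $x$. So for the right choice of scalar, $\rho_x$ restricts to $j[m_x]$ on $\cA_x$. The same argument applies to $P'$ and $\rho_y$.
\end{proof}

\begin{rem}
It follows that $\cC_v^+$ is idempotent complete. So it is thick in the cap of the idempotent completion of $\cC_v$, and Lemma \ref{lem.cap} shows that $\cC_v$ is idempotent complete too. Hence it makes no difference if the limit $\cC_\Gamma$ is taken up to Morita equivalence instead.
\end{rem}

\subsection{From graphs to words}

\begin{defn}
A \emph{word} $w$ is an ordered list of distinct letters $x_1,\dots,x_N$, where each letter $x$ has a degree $\alpha_x\in\Z$ and a \emph{shift} $m_x\in\Z$. Some of the letters are matched into disjoint \emph{pairs}, and the two letters of a pair have opposite degrees. The other letters are \emph{single}.

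The pointed category $\cM(w)$ consists of objects of $\cA_{x_1}*\dots*\cA_{x_N}$ equipped, for each pair $\{x,x'\}$, with an isomorphism $jV_x[m_x]\cong jV_{x'}[m_{x'}]$ in $\cC_x=\cC_{x'}$.
\end{defn}

For a pair $e=\{x,x'\}$, with $x$ to the left of $x'$, we put
$$a_e=\alpha_x\qquad\text{and}\qquad b_e=m_x-m_{x'}+1 .$$
The category $\cM(w)$ depends on the shifts only through the integers $b_e$.
\pgap

Now let $\Gamma$ be a decorated graph. Choose an external edge $r$ as the \emph{root}, and let $\cC_\Gamma^+$ be the cap of the functor $\cC_\Gamma\to\cC_r=\cC_t$, where $t=r^{-1}$. Choose a spanning tree and cut each of the $g$ internal edges outside it into two half-edges. Draw the resulting tree in the plane, growing upwards from $r$. Its leaves, read from left to right, will be the letters of a word. The single letters are the external edges other than $r$, and the pairs are the cut edges. Each cut edge $e$ closes up a path in the tree to a \emph{fundamental cycle} $c(e)$.

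\begin{prop}\label{prop.word}
There are shifts making this list into a word $w$ such that $\cC_\Gamma^+\cong\cM(w)$ as pointed categories, and such that $b_e\equiv\pm b_{c(e)}$ modulo $I_{c(e)}$ for every pair $e$.
\end{prop}

\begin{proof}
Start from $\cA_t$, with shift zero, and attach the vertices of the tree one at a time. We claim that at each stage the limit is $\cA_{x_1}*\dots*\cA_{x_k}$, where $x_1,\dots,x_k$ are the current leaves, and that the functor to $\cC_{x_i}$ is $jV_{x_i}[m_{x_i}]$ for some integer $m_{x_i}$.

Suppose we attach $v=x\cup y\cup z$ by joining $z$ to $x_i$, with $x$ to the left of $y$. The functor to $\cC_{x_i}$ sees only the $i$th factor. So the effect is to replace that factor by $\cA_{x_i}\times_{\cC_{x_i}}\cC_v$, which is the category $\cC_v^+$ for $m=m_{x_i}$. By Proposition \ref{prop.pants} this is $\cA_x*\cA_y$, and the claim follows by associativity. When all the vertices are attached, gluing the cut edges gives $\cM(w)$ by definition.

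At each vertex, \eqref{eq.shifts} and the relations between the $\beta$'s give
$$m_x-m\equiv\gamma_{xz},\qquad m_y-m\equiv\gamma_{yz},\qquad m_x-m_y+1\equiv\gamma_{xy}.$$
Each congruence is modulo the degrees of the two half-edges on its right-hand side. Follow $c(e)$ down the tree from the left letter of $e$ and back up to the right letter. Use the third congruence at the lowest vertex, and one of the first two at each other vertex. The sum telescopes to $b_e$.
\end{proof}

\section{Two moves on words}\label{sec.moves}

\subsection{Exchanging letters}

Proposition \ref{prop.pants} treats $x$ and $y$ differently, but the category $\cC_v^+$ does not.

\begin{prop}\label{prop.exchange}
Suppose that $x$ is immediately to the left of $y$ in a word $w$. The pointed category $\cM(w)$ is unchanged if we exchange these letters and add $2-\alpha_y$ to $m_x$.
\end{prop}

\begin{proof}
Decorate a vertex $v=x\cup y\cup z$ by setting $\alpha_z=2-\alpha_x-\alpha_y$ and
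$$\beta_{zx}=0,\qquad\beta_{xz}=m_x,\qquad\beta_{yz}=m_y+\alpha_y-1 .$$
Take $m=0$. Then Proposition \ref{prop.pants} identifies $\cC_v^+$ with $\cA_x*\cA_y$, with shifts $m_x$ and $m_y$.

Now apply it with $x$ and $y$ interchanged. Keep the lift of $\beta_{yz}$, lift $\beta_{zy}$ to $\alpha_y-1$, and lift $\beta_{xz}$ to $m_x+\alpha_x$. This identifies $\cC_v^+$ with $\cA_y*\cA_x$, where $y$ has shift $m_y$ and $x$ has shift $m_x+2-\alpha_y$. The composite equivalence commutes with the functors to $\cV$, $\cC_x$ and $\cC_y$, so we can substitute it into the definition of $\cM(w)$.
\end{proof}

\subsection{Adjacent pairs}

\begin{prop}\label{prop.gcd}
Suppose that the two letters of a pair $e$ are adjacent in $w$. Then the pointed category $\cM(w)$ depends on $(a_e,b_e)$ only through $\gcd(a_e,b_e)$.
\end{prop}

\begin{proof}
By associativity we may assume that $w=xy$ consists of this pair alone. Write $(a,b)$ for $(a_e,b_e)$, so that $y=x^{-1}$ has degree $-a$. Let
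$$\cP=\cA_x\times_{\cC_x}\cA_y$$
be the graded projective line, and let $\phi_x,\phi_y:\cP\to\cV$ be the fibres at its two origins. Setting $E=(V_x,V_y[1-b])$, we see that an object of $\cM(w)$ is an object $E\in\cP$ together with a complex having pieces $(\phi_xE,\,\phi_yE[b-1])$.

Consider the line-bundles $Q=(\C[x],\C[y])$ and $Q'=(\C[x],\C[y][-a])$, glued by $1$ and by $y$ respectively. Mayer--Vietoris shows that $\End(Q)=\End(Q')=\C$, that $\Hom(Q',Q)=0$, and that $\Hom(Q,Q')$ has the basis $(1,y)$, $(x,1)$. The cone of $(1,y)$ is a shift of $(0,\C[y]/y)$. Since $\cP$ is the cap of $j:\cA_x\to\cC_y$, it is generated by $Q$ and $Q'$, by Lemma \ref{lem.cap}(2).

The functors $(\phi_x,\phi_y)$ send our basis to $(1,0)$ and $(0,1)$, so Lemma \ref{lem.recognise} applies with $r=2$. It says that $E$ is the same as two objects $X,Y\in\cV$, a complex $\phi_xE$ with pieces $(X,Y)$, and a complex $\phi_yE$ with pieces $(X,Y[-a])$. By refinement,
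$$\cM(w)\cong\cT(b,\,b-a),$$
where $\cT(p,q)$ is the pointed category of pairs $X,Y\in\cV$ together with a complex having pieces
$$\big(X,\;Y,\;X[p-1],\;Y[q-1]\big).$$

Now merge the middle two pieces. An object of $\cT(p,q)$ becomes a complex $Z$ with pieces $(Y,X[p-1])$, together with a complex having pieces $(X,Z,Y[q-1])$. By rotation, the first of these is the same as a filtration of $X$ with pieces $(Z[1-p],Y[-p])$. It is also the same as a filtration of $Y$ with pieces $(X[p],Z)$. Refining the second complex by one or the other, we get pieces
$$\big(Z[1-p],\;Y[-p],\;Z,\;Y[q-1]\big)\qquad\text{or}\qquad\big(X,\;Z,\;X[p+q-1],\;Z[q-1]\big).$$
The total complex has not changed, so we have pointed equivalences
$$\cT(p,\,p+q)\;\cong\;\cT(p,q)\;\cong\;\cT(p+q,\,q).$$
These two substitutions generate $SL_2(\Z)$. Hence $\cT(p,q)$ depends only on $\gcd(p,q)$, and $\gcd(b,b-a)=\gcd(a,b)$.
\end{proof}

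\section{The invariance theorem}\label{sec.invariance}

Throughout this section $\Gamma$ and $\Gamma'$ are connected decorated trivalent graphs of the same genus $g$, with a bijection $\partial\Gamma\to\partial\Gamma'$ that preserves degrees. We choose roots that correspond under the bijection. Proposition \ref{prop.word} then gives two words with $g$ pairs each, whose single letters have the same degrees. If our two moves connect these words then $\cC_\Gamma\cong\cC_{\Gamma'}$, by Lemma \ref{lem.cap}(1).

\subsection{Sorted words}

Call a word \emph{sorted} if the two letters of every pair are adjacent. We can sort any word by using Proposition \ref{prop.exchange} to move the left letter of each pair up to its partner. In doing so we never exchange the two letters of a pair.

A sorted word is a sequence of blocks, each of which is a pair or a single letter. When one block moves to the right across another, all of its shifts change by the same amount, and no other shift changes. So we can permute the blocks without changing any $(a_e,b_e)$.

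Besides the degrees of the single letters, the only data in a sorted word is therefore the list of the $(a_e,b_e)$. The following operations on this list, and their inverses, preserve $\cM(w)$.
\begin{enumerate}\setlength{\itemsep}{3pt}
\item[(M1)] Replace $(a_e,b_e)$ by any two integers with the same gcd.
\item[(M2)] Add $\alpha_y-2$ to $b_e$, where $y$ is a single letter.
\item[(M3)] For distinct pairs $e$ and $f$, add $a_f-2$ to $b_e$ and add $a_e+2$ to $b_f$.
\end{enumerate}
The first is Proposition \ref{prop.gcd}. For the other two, put the block $y$ or $f$ immediately to the right of $e$, and apply Proposition \ref{prop.exchange} twice to the two letters where the blocks meet.

\begin{rem}
Everything so far also works with gradings in $\Z_2$, no torus action, and all degrees zero. The canonical $\Z_2$-graded category of \cite[Sec.~3.2]{Se} is the case where every $b_c$ vanishes. Then every $b_e$ vanishes, before and after sorting. So for graphs with an external edge, sorting alone shows that this category depends only on $g$ and $|\partial\Gamma|$.
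\end{rem}

\subsection{Genus zero or one}

Suppose $g=1$ and let $c$ be the cycle. If a half-edge $x$ branches off $c$ then $\alpha_x-2$ is the sum of $\alpha_y-2$ over the external edges $y$ of that branch. It follows that, modulo the numbers $\alpha_y-2$, the degrees along $c$ agree up to sign. So if $a$ is any one of these degrees then
$$\widetilde A(\Gamma)=\gcd\big(a,\;b_c,\;\alpha_y-2\text{ for }y\in\partial\Gamma\big)$$
is well defined. This is the invariant of \cite[Sec.~5.4]{Se}.

\begin{thm}\label{thm.low}
If $g=0$, or if $g=1$ and $\widetilde A(\Gamma)=\widetilde A(\Gamma')$, then $\cC_\Gamma\cong\cC_{\Gamma'}$.
\end{thm}

\begin{proof}
If $g=0$ there are no pairs. The shifts are then irrelevant, and we can reorder the letters freely.

If $g=1$ there is one pair $e$. By \eqref{eq.euler} we can leave the root out of the gcd. So by Proposition \ref{prop.word}, $\widetilde A(\Gamma)$ is the gcd of $a_e$, $b_e$ and the numbers $\alpha_y-2$ for the single letters $y$. Sorting changes $b_e$ by a combination of these numbers, so this remains true afterwards. Now use (M1) to reach the form $(d,0)$. For a single letter $y$, (M2) and (M1) give
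$$(d,0)\;\leadsto\;(d,\alpha_y-2)\;\leadsto\;(\gcd(d,\alpha_y-2),0).$$
Doing this for each $y$ brings us to $(\widetilde A(\Gamma),0)$. The same applies to $\Gamma'$.
\end{proof}

\subsection{Genus at least two}

Following \cite[Sec.~5.5]{Se}, a decoration is of \emph{class} (I) if some degree is odd, or if all degrees are even and some $b_c$ is odd. If it is not of class (I), it is of class (II) when some external edge has degree divisible by 4.

In the remaining case, each vertex has either zero or two half-edges of degree divisible by 4, and none of these is external. So they form a set $\mathfrak C$ of disjoint cycles. For $c\in\mathfrak C$ the residue $b_c$ is even and is defined modulo 4. The \emph{Arf invariant} is
$$A(\Gamma)=\sum_{c\in\mathfrak C}\big(\tfrac12b_c+1\big)\;\in\Z_2 .$$
The decoration is of class (III) if $A(\Gamma)=0$, and of class (IV) if $A(\Gamma)=1$.
\pgap

We divide words into classes in the same way. A word is of class (I) if some degree or some $b_e$ is odd. If not, it is of class (II) when some single letter has degree divisible by 4. In the remaining case let $K$ be the set of pairs $e$ with $4\mid a_e$. Say that two pairs \emph{cross} if their letters alternate, and let $\kappa$ be the number of crossings between members of $K$. The word is of class (III) or (IV) according to whether
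$$A(w)=\kappa+\sum_{e\in K}\big(\tfrac12b_e+1\big)\;\in\Z_2$$
is $0$ or $1$.

\begin{lem}\label{lem.class}
\leavevmode
\begin{enumerate}
\item For a suitable spanning tree, the word of $\Gamma$ has the same class as $\Gamma$.
\item The class of a word is preserved by exchanging two letters that do not form a pair, and by \textup{(M1)}. So it is preserved by sorting, and by \textup{(M2)} and \textup{(M3)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Any set of disjoint cycles can be made fundamental: delete one edge from each, and extend what is left of them to a spanning tree.

If all the letters have even degree then, working down the tree, so do all the half-edges. So an odd degree in $\Gamma$ gives an odd degree in the word. Suppose then that all degrees are even. If some $b_c$ is odd we make $c$ fundamental, and Proposition \ref{prop.word} gives an odd $b_e$. If every $b_c$ is even then so is every $b_e$. By \eqref{eq.euler} an even number of external edges have degree divisible by 4, so if there is one then there is one other than the root. This deals with classes (I) and (II).

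In classes (III) and (IV), make all the cycles of $\mathfrak C$ fundamental. Then they are exactly the cycles $c(e)$ for $e\in K$, and $b_e\equiv b_{c(e)}$ modulo 4 for these $e$. The ends of two disjoint paths in a planar tree cannot alternate, so $\kappa=0$. Hence $A(w)=A(\Gamma)$.
\pgap

(2) Move $x$ to the right across $y$. No degree changes. If $x$ lies in a pair $e$ then $b_e$ changes by $\pm(2-\alpha_y)$, and no other $b_f$ changes. So classes (I) and (II) are preserved. In the other two classes, $\alpha_y$ is divisible by 4 exactly when $y$ lies in a member of $K$. If $x$ and $y$ both lie in members of $K$ then $\kappa$ and the sum each change by 1 modulo 2. Otherwise neither changes.

An adjacent pair crosses nothing. Both $a_e$ and $b_e$ are even exactly when their gcd is, and the pair then contributes 1 to $A(w)$ exactly when the gcd is divisible by 4. So (M1) preserves the class.
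\end{proof}

\begin{thm}\label{thm.high}
If $g\geq2$ and the decorations on $\Gamma$ and $\Gamma'$ are of the same class, then $\cC_\Gamma\cong\cC_{\Gamma'}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem.class} it is enough to bring every sorted word to a form that depends only on its class. Number the pairs $1,\dots,g$, and use (M1) to make every $a_e$ zero. Now (M1) lets us negate any $b_e$, and (M3) adds $(-2,2)$ to any $(b_e,b_f)$. So we can add $(\pm2,\pm2)$ to any two of the $b_e$, with any signs, and hence we can add $\pm4$ to any one of them.

\begin{itemize}\setlength{\itemsep}{5pt}
\item \emph{Classes (III) and (IV).} All the $b_e$ are even. So we can arrange that $b_2=\dots=b_g=2$ and $b_1\in\{0,2\}$. Then $b_1$ is determined by $A(w)$.

\item \emph{Class (II).} We do the same. Now (M2) can change $b_1$ by 2 modulo 4, so we can also arrange that $b_1=2$.

\item \emph{Class (I).} Either some $b_e$ is odd or some single letter has odd degree. After renumbering or using (M2) we may assume that $b_1$ is odd, and then that $b_1=\pm1$. Use (M1) to make $(a_1,b_1)=(1,0)$. For $e>1$, (M3) with $f=1$ subtracts 1 from $b_e$, and its effect on $b_1$ can be undone by (M1). So we can arrange that $(a_e,b_e)=(0,0)$ for all $e>1$.\qedhere
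\end{itemize}
\end{proof}

\end{document}
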